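# Deep Neural Networks for Hierarchical Composition Models of Diverging Size and Depth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Deep networks attain dimension-free rates when the regression function is composed of a fixed number of low-dimensional functions. We determine how the minimax risk grows with the number $s$ of these components. For trees of $t$-variate, $\beta$-smooth components with unit weights and bounded depth, the rate over arbitrary designs is $s^{\max\{1,\,2t/(2\beta+t)\}}n^{-2\beta/(2\beta+t)}$, with at most an extra logarithm when $2\beta=t$. Our upper bounds cover all acyclic graphs and are attained, up to logarithms, by one penalized ReLU network that knows neither the graph, the smoothness nor the design. They rest on a randomized debiasing that makes errors add in quadrature even after passing through nonlinear maps. When the depth diverges, there is a dichotomy. For twice differentiable components the rate persists. For Lipschitz components it can fail by a power of $s$, as we show using tensor product codes.

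## 1. Introduction

Consider the regression model
$$Y_i=f_0(X_i)+\xi_i,\qquad i=1,\dots,n. \tag{1.1}$$
A $\beta$-smooth function of $d$ variables cannot be estimated faster than $n^{-2\beta/(2\beta+d)}$ (Stone, 1982). A leading explanation of how deep learning escapes this rate is that $f_0$ is built from low-dimensional pieces. If $f_0$ is a composition of $t$-variate, $\beta$-smooth functions with $\beta\ge1$, deep networks attain $n^{-2\beta/(2\beta+t)}$ up to logarithms (Bauer and Kohler, 2019; Schmidt-Hieber, 2020; Kohler and Langer, 2021; Nagler and Langer, 2026).

These results treat the number $s$ of components as a constant. But a function of many covariates needs many components, and a large depth if each component reads only a few inputs. The dimension thus returns through $s$. The existing proofs approximate every component within $\epsilon$ and add the errors by the triangle inequality. Even if every component enters the output with Lipschitz constant one, this gives
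$$\min_\epsilon\Big\{(s\epsilon)^2+\frac{s\,\epsilon^{-t/\beta}}{n}\Big\}\asymp s^{1+\frac{t}{2\beta+t}}\,n^{-\frac{2\beta}{2\beta+t}}. \tag{1.2}$$

Bhattacharya, Fan and Mukherjee (2023), henceforth BFM, reduced the power of $s$ to one for sums of interaction terms. Their debiasing makes the approximation errors nearly orthogonal under Lebesgue measure. It requires a joint density bounded uniformly in $d$ and an architecture that mirrors the model. In the sparse case they also assume restricted strong convexity and a minimal signal strength. Strong design conditions appear as well in Sadhanala and Tibshirani (2019) and Ferrere, Gamboa and Loubes (2026), while Suzuki (2012) avoids eigenvalue conditions for sums of kernel classes.

All of this work concerns sums. In a composition, the inputs of the deeper components are typically dependent even if the covariates are independent, and the errors pass through nonlinear maps. To our knowledge, the optimal dependence on $s$ was unknown.

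**Contribution.**

- For compositions on any acyclic graph of bounded depth, under any design, we bound the risk by an explicit quantity $\mathcal R$. For components with $2\beta\ge t$, it is the sum of the rates of the individual components. A single network estimator attains it up to logarithms and the cost of learning the graph (Theorem 2.4).
- We show that $\mathcal R$ is the exact minimax rate for every tree of bounded depth with weights of modulus at least one, apart from a logarithm when $2\beta=t$. The same holds for two-layer Kolmogorov–Arnold models (Corollaries 2.8 and 2.9).
- For twice differentiable components, the same estimator obeys a bound in which depth does not appear (Theorem 3.2). This gives the rate of the hierarchical composition model in diverging dimension (Corollary 3.3).
- For Lipschitz components, an exponential dependence on depth is unavoidable, and the loss in (1.2) can be almost fully realized (Theorem 3.4).

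Our debiasing combines Maurey's sampling argument (Pisier, 1981) with multilevel telescoping (Giles, 2008; Rhee and Glynn, 2015), nested as in multilevel Picard schemes (E et al., 2021). Random compression of networks has been used for norm-based generalization bounds by Arora et al. (2018), Barron and Klusowski (2019) and Daniely and Granot (2019). Theorem 2.6 uses a chain rule in the spirit of Maurer (2016), and a splitting into covering numbers and Gaussian widths as in Mourtada (2023). The threshold $2\beta=t$ is the one known for the entropy of convex hulls (Carl, Kyrezi and Pajor, 1999).

Section 2 treats bounded depth, Section 3 treats diverging depth, and Section 4 concludes. Section 5 proves the approximation theorem. The remaining proofs are in the Appendix.

## 2. Analysis of DNN for compositions of bounded depth

In (1.1), let the $X_i$ be i.i.d. with an arbitrary law $P_X$ on $[-1,1]^d$, let the $\xi_i$ be independent standard normal variables, and let $n\ge3$. Write $\|\cdot\|$ for the norm of $L_2(P_X)$ and $T(u)=\max\{-1,\min(u,1)\}$.

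A *wiring* is a weighted acyclic graph. Its nodes are the covariates, the constant $1$, the *components* $v=1,\dots,s$ in topological order, and the output. Component $v$ has $t_v$ arguments. An edge $e$ has weight $w_e$ and runs from a node $u(e)$ to an argument of a component or to the output. With $z_u$ denoting the value of node $u$, the model is
$$z_v=g_v(y_{v,1},\dots,y_{v,t_v}),\qquad y_{v,i}=\sum_{e\to(v,i)}w_ez_{u(e)},\qquad F=\sum_{e\to\mathrm{out}}w_ez_{u(e)},\qquad f_0=T(F).$$
The wiring has $E$ edges and uses $m$ covariates. Its depth $L$ is the largest number of components on a path. The numbers $d,s,E,m,L$ may all depend on $n$.

Fix $K>0$ and a finite set $\mathcal P$ of pairs $(\beta,t)$ with $\beta\ge1$. Let $\mathcal H(\beta,t)$ consist of the functions $g:[-1,1]^t\to[-1,1]$ that have $\beta$-Hölder norm at most $K$ and satisfy $|g(y)-g(y')|\le\sum_i|y_i-y_i'|$. We extend $g$ to $\mathbb R^t$ by applying $T$ to each argument. The Lipschitz condition is a normalization, since constants can be moved into the weights. Constants $c,C$ depend only on $\mathcal P$ and $K$.

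**Assumption 2.1.** Each $g_v$ lies in $\mathcal H(\beta_v,t_v)$ with $(\beta_v,t_v)\in\mathcal P$, and $|w_e|\le n$ for all $e$.

The *sensitivity* $\Lambda_v$ is the sum, over all paths from $v$ to the output, of the product of the $|w_e|$ along the path. Changing $g_v$ by $\epsilon$ changes $F$ by at most $\Lambda_v\epsilon$. Put
$$p_v=\frac{t_v}{\beta_v},\qquad q(p)=\frac{2p}{2+p},\qquad a_v=\max\{1,\sqrt n\,\Lambda_v\},\qquad A_p=\sum_{v:\,p_v=p}a_v,$$
and define
$$\mathcal R=\frac1n\sum_{v:\,p_v\le2}a_v^{q(p_v)}+\frac1n\sum_{p>2}A_p^{q(p)}. \tag{2.1}$$
For $\Lambda_v\ge n^{-1/2}$, the term $a_v^{q(p_v)}/n$ equals $\Lambda_v^{2t_v/(2\beta_v+t_v)}n^{-2\beta_v/(2\beta_v+t_v)}$, the rate for estimating $\Lambda_vg_v$ alone. So components with $2\beta\ge t$ add their risks, and rougher components add their amplitudes. If all sensitivities are one and all components share $(\beta,t)$, then
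$$\mathcal R=s^{\max\{1,\,2t/(2\beta+t)\}}\,n^{-2\beta/(2\beta+t)}. \tag{2.2}$$

We now define the estimator. A *network* is a sequence of units, each the positive part of an affine function of covariates and earlier units, followed by an affine output unit. Its *size* $S$ is the number of units plus the number of nonzero coefficients. Its *precision* is the least integer $b\ge1$ such that all coefficients lie in $2^{-b}\mathbb Z\cap[-2^b,2^b]$. For a network $\phi$ of finite precision that uses $m(\phi)$ covariates, let
$$\operatorname{pen}(\phi)=6S(b+\log S)+m(\phi)\log(2d).$$
Following the complexity regularization of Barron (1991), set
$$\hat f=T(\hat\phi),\qquad \hat\phi\in\arg\min_\phi\ \sum_{i=1}^n\big(Y_i-T(\phi(X_i))\big)^2+12\operatorname{pen}(\phi). \tag{2.3}$$
This estimator uses nothing about the wiring, the smoothness or $P_X$.

### 2.1. Approximation error

**Theorem 2.2.** Suppose Assumption 2.1 holds, $\mathcal R\le1$, $E\le n$ and $L\le\log n$. For every $P_X$ there is a network $\phi$, using only the $m$ covariates of the wiring, such that
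$$\|\phi-F\|^2\le(C\log n)^{L}\,\mathcal R,\qquad S\le(C\log n)^{L+3}(n\mathcal R+E),\qquad b\le C\log^2n.$$

The proof is in Section 5. We write each component as a telescoping sum of finer and finer approximations, and we round the coefficients of the increments at random. Most of the expensive increments are deleted. The resulting errors are independent and centered at every point, so they are orthogonal in expectation under any design.

A nonlinear component turns a centered input error into a biased output error. We therefore debias again at every layer, using a ladder of copies of each component. Sharing these copies among all their users keeps the network small.

### 2.2. Statistical error and main theorem

For finite $A\subset\mathbb R^n$, let $G(A)=\mathbb E\max_{a\in A}\langle\gamma,a\rangle$, where $\gamma$ is standard Gaussian.

**Lemma 2.3.** Let $\mathcal F_1,\mathcal F_2,\dots$ be finite sets of functions with values in $[-1,1]$, and let $\sum_je^{-\operatorname{pen}(j)}\le1$. Suppose that $G(\{(f(x_i))_{i\le n}:f\in\mathcal F_j\})\le\omega$ for all $j$ and all $x_1,\dots,x_n$. If $\hat f$ minimizes $\sum_i(Y_i-f(X_i))^2+12\operatorname{pen}(j)$ over $j$ and $f\in\mathcal F_j$, then
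$$\mathbb E\|\hat f-f_0\|^2\le\inf_{j,\,f\in\mathcal F_j}\Big\{4\|f-f_0\|^2+\frac{48\operatorname{pen}(j)}n\Big\}+\frac{24\,\omega}n.$$

**Theorem 2.4 (Main theorem).** Under Assumption 2.1, for every wiring and every $P_X$, the estimator (2.3) satisfies
$$\mathbb E\|\hat f-f_0\|^2\le(C\log n)^{L+5}\Big(\mathcal R+\frac En\Big)+\frac{Cm\log(2d)}n.$$

*Proof.* A network is specified by its covariates, its number of units, and $S$ triples (source, target, coefficient). So at most $d^mS(3S^22^{2b+2})^S\le d^me^{S(4b+3\log S)}$ networks have given $(S,b,m)$. Hence
$$\sum_\phi e^{-\operatorname{pen}(\phi)}\le2\sum_{S,b\ge1}e^{-2Sb}<1,$$
and Lemma 2.3 applies to singletons with $\omega=0$.

The loss is at most 4 and $\mathcal R\ge1/n$, so the claim is trivial unless the hypotheses of Theorem 2.2 hold. In that case, insert the network of that theorem. It has $\log S\le C\log^2n$ and $\|T(\phi)-f_0\|\le\|\phi-F\|$. ∎

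**Remark 2.5.** The interaction models of BFM have $L=1$. With $s_k$ terms of order $k$ and smoothness $\beta_k\ge k/2$, we get $\mathcal R=\sum_ks_kn^{-2\beta_k/(2\beta_k+k)}$. Their rates therefore hold, up to logarithms, with no density bound, restricted strong convexity or signal condition. BFM conjectured that separate networks are needed for different orders. One network suffices if its sparsity pattern is learned, as in (2.3).

Our upper bounds never use the Lipschitz property of a component whose arguments are single covariates with weight one. Such components may have any $\beta>0$.

When the wiring is known, the logarithms can be removed. Let $\mathfrak M$ be the minimax risk for a given wiring and given pairs $(\beta_v,t_v)$, with the supremum taken over all $g_v\in\mathcal H(\beta_v,t_v)$ and all $P_X$. Let $\bar t$ be the largest arity of a component that reads another component, with $\bar t=1$ if there is none.

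**Theorem 2.6.** For every wiring,
$$\mathfrak M\le C\sqrt L\;\bar t^{\,(L-1)/2}\,\mathcal R,$$
with an additional factor $\log(es)$ if some $p_v=2$. The bound is attained by least squares over a finite set of compositions.

### 2.3. Minimax lower bound

Call a wiring a *tree* if every component has exactly one outgoing edge, every covariate has at most one, the constant has none, and every argument has an incoming edge. In all lower bounds, $K$ exceeds a constant depending only on $\mathcal P$. Each lower bound holds for one fixed design, which may be known to the statistician.

**Theorem 2.7.** For every tree with all $|w_e|\ge1$, we have $\mathfrak M\ge cL^{-2}\min\{1,\mathcal R\}$.

Together with Theorem 2.6, this gives the exact rate.

**Corollary 2.8.** For trees of bounded depth with all $|w_e|\ge1$ and no $p_v=2$, we have $\mathfrak M\asymp\min\{1,\mathcal R\}$.

In the setting of (2.2), consistent estimation is thus possible exactly when $s=o(n^{2\beta/(2\beta+t)})$ if $2\beta>t$, and exactly when $s=o(n^{\beta/t})$ if $2\beta<t$. The bound (1.2) requires $s=o(n^{\beta/(\beta+t)})$.

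The rate is also exact for the two-layer model underlying Kolmogorov–Arnold networks (Liu et al., 2024), which is not a tree.

**Corollary 2.9.** Let $d\ge2$, $1\le r\le d$, and
$$F(x)=\sum_{i=1}^rg_i\Big(\sum_{j=1}^dg_{ij}(x_j)\Big),\qquad g_i,\,g_{ij}\in\mathcal H(\beta,1).$$
Then $\mathfrak M\asymp\min\{1,\ rd\,n^{-2\beta/(2\beta+1)}\}$.

The case $r=1$ is the additive model with unknown link of Horowitz and Mammen (2007), now in diverging dimension.

**Remark 2.10.** No such lower bound can hold for all wirings, since a sum of components that read the same covariate is a single function. Note also that the truncation $T$ is part of the model. We claim no lower bound under the stronger requirement $\sup|F|\le1$.

## 3. Analysis of DNN in diverging depth

A tree whose components each read at most $t$ nodes needs depth of order $\log d$ to combine $d$ covariates. At this depth, the factors in Theorems 2.4 and 2.6 are no longer negligible. Whether they reflect a real cost depends on smoothness.

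### 3.1. Smooth components

For $\nu\in\mathbb R^s$, let $F(x;\nu)$ be the output when $\nu_v$ is added to the value of each component $v$ before that value is passed on.

**Assumption 3.1.** For all $x$, $\nu$ and $v$, the map $\nu_v\mapsto F(x;\nu)$ is differentiable. Its derivative is bounded by $\Gamma_v$ and is Lipschitz with constant $\kappa\Gamma_v^2$.

The $\Gamma_v$ bound the actual gradients of the true composition. They can be far smaller than the path sums $\Lambda_v$.

**Theorem 3.2.** Suppose Assumptions 2.1 and 3.1 hold, and define $\mathcal R$ by (2.1) with $\Gamma_v$ in place of $\Lambda_v$. For every wiring of any depth and every $P_X$, the estimator (2.3) satisfies
$$\mathbb E\|\hat f-f_0\|^2\le C\log^4n\,\Big(\mathcal R+\kappa^2\mathcal R^2+\frac En\Big)+\frac{Cm\log(2d)}n.$$

We apply this to the hierarchical composition model. Call $g$ *flat* if $\partial_ig=0$ on the faces $y_i=\pm1$. If the arguments of $g$ stay in $[-\frac12,\frac12]$, composing each with a smooth saturation makes $g$ flat. This leaves $F$ unchanged and enlarges $K$ by a constant factor.

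**Corollary 3.3.** Consider a tree with unit weights in which each argument reads one node and the output reads only components. Let all components be flat members of $\mathcal H(\beta,t)$ with $\beta\ge2$, and let $\mathcal R$ be given by (2.2). Then (2.3) has risk at most
$$CL^2\log^4n\,\min\{1,\mathcal R\}+\frac{Cs\log(2d)}n.$$
Over this class, the minimax risk is at least $cL^{-2}\min\{1,\mathcal R\}$.

*Proof.* The perturbation $\nu_v$ reaches the output through at most $L$ maps of one variable. Each has derivative bounded by 1 and Lipschitz with constant $K$. So $\Gamma_v=1$ and $\kappa\le KL$. Also $E,m\le(t+1)s$ and $s\le n\mathcal R$, so Theorem 3.2 gives the upper bound. The proof of Theorem 2.7 uses only flat components, which gives the lower bound. ∎

For a balanced tree on $d$ covariates, $s\asymp d$ and $L\asymp\log d$. Up to logarithms, the rate is then $\min\{1,\,d^{\max\{1,\,2t/(2\beta+t)\}}n^{-2\beta/(2\beta+t)}\}$.

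### 3.2. Lipschitz components

Without smoothness, depth has a real cost.

**Theorem 3.4.** Let $t\ge16$ be a multiple of 8, let $\mathcal P=\{(1,1),(1,2t)\}$ and let $K\ge2t+1$. For every $L\ge1$ and $n\ge t^{3(t+1)L}$, there is a tree of depth $L+1$, with at most $2t^L$ components and weights in $[1,n]$, such that
$$\mathfrak M\ge c\,\big(t^{1/3}/21\big)^L\,\mathcal R,$$
where $c$ is an absolute constant.

For large $t$, the excess factor is of order at least $s^{1/3-\log21/\log t}$. The terms that dominate $\mathcal R$ in this example come from univariate Lipschitz components, for which (1.2) loses exactly $s^{1/3}$. So the triangle inequality is nearly sharp here.

The reason is that a Lipschitz component can amplify an arbitrarily small signal by the minimum distance of a code while keeping a constant fraction of its information. A tensor product code lets this happen at every layer.

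## 4. Conclusion

The risk of a large composition is governed by the explicit quantity (2.1), under any design, provided that the depth is bounded or the composition is twice differentiable. This quantity is sharp for trees, and one penalized network attains it up to logarithms and the cost of learning the graph. For deep Lipschitz compositions, the risk can be polynomially larger.

Like the estimators of BFM, ours is a global minimizer of an empirical criterion, and we make no claim about computing it efficiently. The sharp behavior at diverging depth for $1<\beta<2$ remains open, as does the necessity of the logarithm at $2\beta=t$.

## 5. Proof of Theorem 2.2

We first fix quantities that are also used in the Appendix:
$$\epsilon_v=a_v^{-\frac2{2+p_v}},\qquad \eta_v=\begin{cases}\epsilon_v/\sqrt s,&p_v\le2,\\ A_{p_v}^{-2/(2+p_v)},&p_v>2,\end{cases}\qquad \alpha_v=\max_{\eta_v\le r\le\epsilon_v}r^{1-p_v/2}.$$
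Then $\eta_v\le\epsilon_v\le1$ and $\epsilon_v\le\alpha_v$. Moreover,
$$\sum_v\epsilon_v^{-p_v}\le n\mathcal R,\qquad\sum_va_v\alpha_v=n\mathcal R,\qquad\Big(\sum_va_v\eta_v\Big)^2\le Cn\mathcal R. \tag{5.1}$$
For $p_v\le2$, these follow from $\epsilon_v^{-p_v}=a_v\alpha_v=a_v^2\epsilon_v^2=a_v^{q(p_v)}$ and Cauchy–Schwarz. For $p>2$, they follow from $q(p)>1$ and $A_p\alpha_v=A_p^2\eta_v^2=A_p^{q(p)}$.

If $\mathcal R\le1$, then $s\le n$, $\alpha_v\le n$ and $\eta_v\ge n^{-C}$. We can then fix an integer $J\asymp\log n$ with $2^{-J}\le\min\{1/n,\min_v\eta_v\}$.

**Step 1: Blocks.** We use Theorem 5 of Schmidt-Hieber (2020). For a $\beta$-Hölder function on $[0,1]^t$ and integers $N\ge C$, $D\ge1$, it gives a ReLU network with uniform error at most $C(N2^{-D}+N^{-\beta/t})$. This network has depth at most $CD$, width at most $CN$, and at most $CND$ nonzero coefficients, all in $[-1,1]$. Rounding the coefficients toward zero by at most $\zeta$ changes its output by at most $\zeta(CN)^{CD}$.

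Take $N\asymp2^{lp_v}$ and $D\asymp l+1$, and implement $T$ with two units per argument. For $0\le l\le J$ we obtain networks $\phi_{v,l}$, called *blocks*, with
$$\sup_{\mathbb R^{t_v}}|\phi_{v,l}-g_v|\le2^{-l-1},\qquad\text{size}\le CJ2^{lp_v},\qquad\text{precision}\le CJ^2. \tag{5.2}$$
The block $(v,l)$ has *cost* $2^{lp_v}$. It is *coarse* if $2^{-l}\ge\epsilon_v$ and *fine* otherwise. By (5.1), all coarse blocks together cost at most $Cn\mathcal R$.

Our network contains at most one copy of each block. The *load* of an expression is the total cost of the fine blocks on which it depends, directly or through other blocks. Load is subadditive.

**Step 2: The inductive claim.** Let $\mathcal E(v)$ be the set of edges into $v$ that start at components, and write $u$ for $u(e)$. With a large constant $C_1$, define recursively
$$B_v=\eta_v+16\sum_{e\in\mathcal E(v)}|w_e|B_u,\qquad M_v=\alpha_v+\sum_{e\in\mathcal E(v)}|w_e|N_u,\qquad N_v=C_1JM_v.$$

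We claim that for each $v$ and each integer $l\ge0$ with $2^{-l}\ge B_v$, the block $(v,l)$ can be connected to covariates and earlier blocks so that its output $z_{v,l}$ satisfies
$$\|z_{v,l}-z_v\|\le2^{-l},\qquad\operatorname{load}(z_{v,l})\le4^lN_v^2. \tag{5.3}$$

Put $z_{v,-1}=0$. Let $l_v\le J$ be the largest admissible $l$, or $-1$ if there is none. Then (5.3) implies
$$\|z_{v,l_v}-z_v\|\le2B_v,\qquad\|z_{v,k}-z_{v,k-1}\|\le3\cdot2^{-k}\quad(0\le k\le l_v).$$

**Step 3: Debiasing a linear form.** Let $y=\sum_ew_ez_u$ be a combination of components for which (5.3) holds. Take positive numbers $M\ge\sum_e|w_e|N_u$ and $\delta$. We construct $\tilde y$ with
$$\|\tilde y-y\|\le\delta+2\sum_e|w_e|B_u,\qquad\operatorname{load}(\tilde y)\le324(J+1)^2M^2/\delta^2. \tag{5.4}$$

Put $\theta=\delta^2/(27(J+1)M)$, and let $\tau_{e,k}$ be the power of two in $(\theta4^kN_u/2,\ \theta4^kN_u]$. Independently for each $(e,k)$, round $w_e$ at random to one of the two adjacent multiples of $\tau_{e,k}$, without bias. The result $\tilde w_{e,k}$ satisfies
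$$\operatorname{Var}(\tilde w_{e,k})\le\tau_{e,k}|w_e|,\qquad\mathbb P(\tilde w_{e,k}\ne0)\le|w_e|/\tau_{e,k}.$$
Set
$$\tilde y=\sum_e\sum_{k=0}^{l_u}\tilde w_{e,k}\,(z_{u,k}-z_{u,k-1}).$$
Its mean is $\sum_ew_ez_{u,l_u}$, which is within $2\sum_e|w_e|B_u$ of $y$. By independence, whatever $P_X$ is,
$$\mathbb E\|\tilde y-\mathbb E\tilde y\|^2\le\sum_{e,k}9\cdot4^{-k}\tau_{e,k}|w_e|\le9\theta(J+1)M=\delta^2/3.$$
By subadditivity of the load,
$$\mathbb E\operatorname{load}(\tilde y)\le\sum_{e,k}\frac{|w_e|}{\tau_{e,k}}\,2\cdot4^kN_u^2\le\frac{4(J+1)M}{\theta}=\frac{108(J+1)^2M^2}{\delta^2}.$$
By Markov's inequality, some realization has both quantities at most three times these bounds. We fix such a realization, which proves (5.4).

**Step 4: Proof of the claim.** Proceed in topological order, and let $2^{-l}\ge B_v$. In each argument of $v$, round the weights of the covariates and of the constant to multiples of $2^{-2J-3}$. Since $E\le2^J$, the total error is at most $2^{-l}/8$.

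Apply Step 3 to the rest of each argument, with $M=M_v$ and $\delta=2^{-l}/(4t_v)$. Feed the results to $\phi_{v,l}$. By (5.2) and the Lipschitz property of $g_v$,
$$\|z_{v,l}-z_v\|\le\frac{2^{-l}}2+\frac{2^{-l}}8+\frac{2^{-l}}4+2\sum_{e\in\mathcal E(v)}|w_e|B_u\le2^{-l}.$$
If the block is fine, then $\eta_v\le2^{-l}<\epsilon_v$, so its cost $4^l(2^{-l})^{2-p_v}$ is at most $4^l\alpha_v^2$. The arguments have total load at most $C4^lJ^2M_v^2$. This proves (5.3) when $C_1$ is large enough.

**Step 5: The output.** Unrolling the recursions along paths and using (5.1) gives
$$\sum_{e\in\mathcal E(\mathrm{out})}|w_e|B_u\le16^L\sum_v\Lambda_v\eta_v\le C16^L\sqrt{\mathcal R},$$
$$M:=n^{-1/2}+\sum_{e\in\mathcal E(\mathrm{out})}|w_e|N_u\le n^{-1/2}+(C_1J)^L\sum_v\Lambda_v\alpha_v\le2(C_1J)^L\sqrt n\,\mathcal R.$$
Treat the output as in Step 4, with this $M$ and with $\delta^2=M/\sqrt n$. The resulting $\phi$ has $\|\phi-F\|^2\le(CJ)^L\mathcal R$, and its load is at most $CJ^2\sqrt nM\le(CJ)^{L+2}n\mathcal R$.

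Delete all blocks on which $\phi$ does not depend. The remaining blocks have total size at most $(CJ)^{L+3}n\mathcal R$. Each edge of the wiring creates at most $CJ^2$ connections. Signed values are passed through pairs of units, which changes the size by a constant factor.

Finally, all the numbers $M$, $N_v$ and $\tau_{e,k}$ lie between $n^{-CL}$ and $n^{CL}$. Since $L\le\log n$, the precision is at most $C\log^2n$. ∎

## Appendix A. Proofs

### A.1. Proof of Lemma 2.3

We use offset processes, as in Liang, Rakhlin and Sridharan (2015). Vitale (1996) proves that for finite $A\subset\mathbb R^n$,
$$\mathbb E\exp\max_{a\in A}\big(\langle\gamma,a\rangle-|a|^2/2\big)\le\exp G(A).$$
Summing over sets $A_j$ and applying Jensen's inequality gives
$$\mathbb E\sup_{j,\,a\in A_j}\big\{\langle\gamma,a\rangle-|a|^2/2-\operatorname{pen}(j)\big\}\le\sup_jG(A_j). \tag{A.1}$$

Write $h=f-f_0$, and identify $h$ with its vector of values on the sample. Fix $j^*$ and $f^*\in\mathcal F_{j^*}$. The definition of $\hat f$ gives
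$$\tfrac12|\hat h|^2+8\operatorname{pen}(\hat\jmath)\le|h^*|^2-2\langle\xi,h^*\rangle+12\operatorname{pen}(j^*)+\big\{2\langle\xi,\hat h\rangle-\tfrac12|\hat h|^2-4\operatorname{pen}(\hat\jmath)\big\}.$$
By (A.1) with $a=h/2$, the last term has mean at most $2\omega$. Hence
$$\mathbb E\big[\tfrac12|\hat h|^2+8\operatorname{pen}(\hat\jmath)\big]\le n\|h^*\|^2+12\operatorname{pen}(j^*)+2\omega. \tag{A.2}$$

Let $h'$ be the vector of values on an independent sample. Then
$$|h'|^2-2|h|^2=\tfrac32\big(|h'|^2-|h|^2\big)-\tfrac12\big(|h'|^2+|h|^2\big).$$
Symmetrization with random signs $\sigma$ therefore gives
$$\mathbb E\sup\big\{n\|h\|^2-2|h|^2-32\operatorname{pen}(j)\big\}\le\mathbb E\sup\big\{3\langle\sigma,h^2\rangle-|h|^2-32\operatorname{pen}(j)\big\}.$$
Since $4\,\mathbb E|\gamma_1|\ge3$, convexity lets us replace $3\sigma$ by $4\gamma$. Also $|h|^2\ge|h^2|^2/4$, because $h$ takes values in $[-2,2]$.

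Squaring is 4-Lipschitz on $[-2,2]$, so by the Sudakov–Fernique inequality it multiplies Gaussian widths by at most 4. Now (A.1) with $a=h^2/8$ bounds the last display by $16\omega$. Adding four times (A.2) proves the lemma. ∎

### A.2. Proof of Theorem 2.6

By Kolmogorov and Tikhomirov (1959), for $r\le1$ the class $\mathcal H(\beta_v,t_v)$ can be partitioned into at most $\exp(Cr^{-p_v})$ sets of uniform diameter at most $r$.

Restrict each $g_v$ to a maximal $\eta_v$-separated subset of its class. By (5.1), some composition of this kind is uniformly within $\sum_v\Lambda_v\eta_v\le C\sqrt{\mathcal R}$ of $f_0$. Split each of these subsets into parts of diameter at most $\epsilon_v$. A choice of one part for every $v$ defines a *cell*. There are at most $e^{Cn\mathcal R}$ cells. By Lemma 2.3 with a constant penalty, it remains to bound the Gaussian width of a cell.

Fix a cell and design points. For each $r=\epsilon_v2^{-k}\ge\eta_v/2$ with $k\ge1$, partition the chosen part for $v$ into at most $\exp(Cr^{-p_v})$ sets of diameter at most $r$. Attach independent standard normal variables to all these sets. Let $V_g$ be the sum over $r$ of $2r$ times the variable of the set containing $g$.

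For $g\ne g'$, one of these radii satisfies $r<\|g-g'\|_\infty\le2r$, and at that radius $g$ and $g'$ lie in different sets. Hence $\mathbb E(V_g-V_{g'})^2\ge\|g-g'\|_\infty^2$. Also
$$\mathbb E\max_gV_g\le C\sum_rr^{1-p_v/2}\le C\lambda\alpha_v,$$
where $\lambda=\log(es)$ if some $p_v=2$ and $\lambda=1$ otherwise.

Let $Z_v\subset\mathbb R^n$ be the set of value vectors of component $v$ over the cell. For argument arrays $y,y'\in\mathbb R^{nt_v}$,
$$|g(y)-g'(y')|^2\le t_v(1+1/L)\,|y-y'|^2+(1+L)\,n\,\|g-g'\|_\infty^2.$$
Compare $\langle\gamma,g(y)\rangle$ with the process $\sqrt{t_v(1+1/L)}\,\langle\gamma',y\rangle+\sqrt{(1+L)n}\,V_g$, where $\gamma'$ is standard Gaussian in $\mathbb R^{nt_v}$ and independent of $V$. The Sudakov–Fernique inequality and the subadditivity of $G$ under sums give
$$G(Z_v)\le\sqrt{t_v(1+1/L)}\sum_{e\in\mathcal E(v)}|w_e|\,G(Z_u)+C\lambda\sqrt{Ln}\,\alpha_v.$$

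Unroll this along paths, and use $(1+1/L)^L\le e$ and the fact that $T$ is a contraction. The cell has width at most
$$C\lambda\sqrt L\,\bar t^{\,(L-1)/2}\sum_va_v\alpha_v=C\lambda\sqrt L\,\bar t^{\,(L-1)/2}\,n\mathcal R.\qquad∎$$

### A.3. Proof of Theorem 3.2

We may assume $\mathcal R\le1$ and $E\le n$. We use (5.1) and (5.2) with $\Gamma_v$ in place of $\Lambda_v$.

Let $k_v$ be the largest integer with $2^{-k_v}\ge\eta_v$. For a coarse block put $\pi_{v,k}=1$. For a fine block, let $\pi_{v,k}$ be the largest power of two not exceeding $a_v2^{-k(1+p_v/2)}$, which is less than 1. With independent Bernoulli$(\pi_{v,k})$ variables $I_{v,k}$ and $\phi_{v,-1}=0$, define
$$\tilde g_v=\sum_{k=0}^{k_v}\frac{I_{v,k}}{\pi_{v,k}}\,(\phi_{v,k}-\phi_{v,k-1}).$$
The $k$th increment is bounded by $2\cdot2^{-k}$. Therefore, at every $y$,
$$|\mathbb E\tilde g_v(y)-g_v(y)|\le\eta_v,\qquad\operatorname{Var}\tilde g_v(y)\le8J\alpha_v/a_v,\qquad|\tilde g_v(y)|\le n^C.$$
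The blocks used have expected total cost at most $C\sum_v(\epsilon_v^{-p_v}+Ja_v\alpha_v)\le CJn\mathcal R$.

Connect the $\tilde g_v$ according to the true wiring, with weights rounded to $C\log n$ binary digits. The rounding then changes the arguments of any component, and the output, by at most $2^{-J}$ in total. Call this random network $\phi$ and its node values $\tilde z_u$.

Fix $x$. Let $y_v^\circ$ be the argument vector formed from the $\tilde z_u$ with the unrounded weights, and put $\nu_v=\tilde z_v-g_v(y_v^\circ)$. By induction, the $\tilde z_v$ are the perturbed values that define $F(x;\nu)$. Hence $|\phi(x)-F(x;\nu)|\le2^{-J}$.

Conditionally on $\tilde g_1,\dots,\tilde g_{v-1}$, the variable $\nu_v$ has mean at most $2\eta_v$ in modulus and variance at most $8J\alpha_v/a_v$. Write $F(x;\nu)-F(x;0)=\sum_vD_v$, where
$$D_v=F(x;\nu_1,\dots,\nu_v,0,\dots,0)-F(x;\nu_1,\dots,\nu_{v-1},0,\dots,0).$$
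Use Assumption 3.1, the bound $\Gamma_v^2\le a_v^2/n$, and a Taylor expansion around the conditional mean of $\nu_v$. They give
$$\operatorname{Var}(D_v\mid\text{past})\le\frac{8Ja_v\alpha_v}n,\qquad|\mathbb E(D_v\mid\text{past})|\le2\Gamma_v\eta_v+\frac{4\kappa Ja_v\alpha_v}n.$$
The conditionally centered $D_v$ are orthogonal. So (5.1) yields, for every $x$,
$$\mathbb E\big(\phi(x)-F(x)\big)^2\le CJ^2(\mathcal R+\kappa^2\mathcal R^2).$$

Integrate over $P_X$, and choose a realization for which the squared error and the cost are each at most three times their means. It has size at most $C(J^2n\mathcal R+E)$ and precision at most $CJ^2$. Lemma 2.3 completes the proof. ∎

### A.4. Proofs of Theorem 2.7 and Corollary 2.9

**Lemma A.1.** Let $\mathcal G_j$ be finitely many finite sets lying in mutually orthogonal subspaces of $L_2(P_X)$. Suppose that distinct members of $\mathcal G_j$ are at distance at least $c_0\zeta_j$, and that $\log|\mathcal G_j|\ge\max\{\log4,\,8n\zeta_j^2\}$. For $\theta\in\prod_j\mathcal G_j$, let $f_\theta$ be regression functions such that

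1. $\|f_\theta-f_{\theta'}\|\le2\zeta_j$ whenever $\theta$ and $\theta'$ differ only in coordinate $j$;
2. $\|f_\theta-\sum_j\theta_j\|^2\le\Delta$ for all $\theta$.

Then the minimax risk over these functions is at least $c_0^2\rho/32-\Delta$, where $\rho=\sum_j\zeta_j^2$.

*Proof.* Draw $\theta$ uniformly. Given the other coordinates, the Kullback–Leibler divergences between the hypotheses for $\theta_j$ are at most $2n\zeta_j^2\le\frac14\log|\mathcal G_j|$. By Fano's inequality, every test for $\theta_j$ errs with probability at least $1/4$.

The projection of any estimator $\tilde f$ on the $j$th subspace therefore has mean squared error at least $c_0^2\zeta_j^2/16$. Sum over $j$, and use $\|\tilde f-f_\theta\|^2\ge\frac12\|\tilde f-\sum_j\theta_j\|^2-\Delta$. ∎

We also use the standard packing by disjoint bumps (Tsybakov, 2009, Section 2.6), with a bump of integral zero. For $\epsilon\le c$, it gives a set $\mathcal B(\epsilon)\subset\mathcal H(\beta,t)$ with $\log|\mathcal B(\epsilon)|\ge\max\{\log4,\,c\epsilon^{-t/\beta}\}$. Its members are supported in $Q=[-\frac12,\frac12]^t$, integrate to zero, are bounded by $\epsilon$, and are at least $c_0\epsilon$ apart in $L_2(Q)$.

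**Proof of Theorem 2.7.** Group the components by their pair $(\beta,t)$ and their distance to the output. Since $q<2$, some group $\mathcal V$ has $\mathcal R'\ge\mathcal R/(|\mathcal P|L)^2$, where $\mathcal R'$ is (2.1) restricted to $\mathcal V$. Put $p=t/\beta$. Let $\chi$ be a smooth, odd, 1-Lipschitz function that equals the identity on $[-\frac12,\frac12]$ and is constant on $[0.9,\infty)$.

For each argument $i$ of each $v\in\mathcal V$, choose a path leading to it from a covariate. These paths are disjoint. Let the covariate equal $U_{v,i}/w$, where $w$ is the weight of its outgoing edge and $U_v$ is uniform on $Q$. Give each component on the path the function $\chi(y_j)/w$, where $j$ is its argument on the path and $w$ is its own outgoing weight.

Give each component between $\mathcal V$ and the output the function $\chi(\sum_j\chi(y_j))$. Set all remaining covariates, and all remaining components outside $\mathcal V$, to zero. Then $v$ receives the input $U_v$. Let $g_v=\pm h_v$, with the sign of the product of the weights on its path to the output. When no saturation occurs, $F$ equals
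$$F^\circ=\sum_{v\in\mathcal V}\Lambda_vh_v(U_v).$$

*Case $p\le2$.* Take the $U_v$ independent and $h_v\in\lambda\mathcal B(c_1\epsilon_v)$, where $\lambda\le1$ and $c_1$ is small. The sets $\mathcal G_v=\{\Lambda_vh_v(U_v)\}$ are orthogonal. With $\zeta_v=\lambda c_1\Lambda_v\epsilon_v$, they satisfy the packing hypotheses and condition 1 of Lemma A.1, and $\rho=\lambda^2c_1^2\mathcal R'$.

For condition 2, consider the linearized values of the output, and of every argument and every sum of arguments between $\mathcal V$ and the output. Let $\Omega$ be the event that one of them exceeds $1/2$ in modulus. Outside $\Omega$ we have $f_\theta=F^\circ$.

Each such value $\Sigma$ is a sum of independent centered terms. Because all $|w_e|\ge1$, the term of $v$ is bounded by $\zeta_v$. Thus $\mathbb E\Sigma^4\le3\rho\sum_{v\text{ in }\Sigma}\zeta_v^2$. Each $v$ occurs in at most $2L$ of the sums, so $\mathbb P(\Omega)\le96L\rho^2$. Therefore
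$$\|f_\theta-F^\circ\|^2\le\mathbb E\big[(1+|F^\circ|)^2\mathbf 1_\Omega\big]\le4\mathbb P(\Omega)+2\,\mathbb E(F^\circ)^4\le CL\rho^2.$$
Choose $\lambda$ so that $\rho=\min\{c_1^2\mathcal R',\,c_2/L\}$ with $c_2$ small. Lemma A.1 gives the claim.

*Case $p>2$.* Take all $U_v$ equal, and all $h_v$ equal to one $h\in\lambda\mathcal B(c_1A^{-2/(2+p)})$, where $A=\sum_{v\in\mathcal V}a_v$. There is now a single set $\mathcal G$, with $\zeta^2=\lambda^2c_1^2\mathcal R'$. Choose $\lambda$ so that $\zeta^2=\min\{c_1^2\mathcal R',\,1/4\}$. No saturation occurs, and Lemma A.1 applies with $\Delta=0$. ∎

**Proof of Corollary 2.9.** All sensitivities equal one, so Theorem 2.6 gives the upper bound.

For the lower bound, put $r'=\min\{r,\lfloor d/2\rfloor\}$. Take independent covariates, uniform on $\{\pm\frac12\}$ for $j\le r'$ and uniform on $[-\frac12,\frac12]$ for $j>r'$. For $i\le r'<j$, let
$$g_{ii}(x)=x,\qquad g_i(y)=\tfrac12\big(y^2-\tfrac14\big),\qquad g_{ij}\in\lambda\mathcal B(c_1n^{-\beta/(2\beta+1)}).$$
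Set all other components to zero.

The sets $\mathcal G_{ij}=\{X_ig_{ij}(X_j)\}$ are orthogonal. They satisfy the packing hypotheses, with $c_0/2$ in place of $c_0$, and condition 1 with $\zeta_{ij}=\lambda c_1n^{-\beta/(2\beta+1)}$. There are at least $rd/6$ of them.

Put $\delta_i=\sum_{j>r'}g_{ij}(X_j)$ and $F^\circ=\sum_iX_i\delta_i$. Then $|g_i(X_i+\delta_i)-X_i\delta_i|\le3\delta_i^2$, and $\sum_i\|\delta_i^2\|\le\sqrt3\rho$. Hence $\|F-F^\circ\|\le C\rho$. Conditioning on the $\delta_i$ gives $\|T(F^\circ)-F^\circ\|^2\le\mathbb E(F^\circ)^4\le C\rho^2$.

So condition 2 holds with $\Delta=C\rho^2$. Choose $\lambda$ as large as possible subject to $\lambda\le1$ and $\rho\le c_2$, and apply Lemma A.1. ∎

### A.5. Proof of Theorem 3.4

By the Gilbert–Varshamov bound (MacWilliams and Sloane, 1977), there is a linear code $\mathcal C\subset\mathbb F_2^t$ of dimension $k=t/4$ and minimum distance at least $D=t/8$.

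*The wiring.* Take a complete $t$-ary tree with $L$ layers of gates and $t^L$ leaves. Each leaf is a component of type $(1,1)$ that reads its own covariate. Each gate is of type $(1,2t)$ and reads its $t$ children and $t$ control covariates. The edges leaving the leaves have weight $w=n^{t/(t+1)}$, and all other edges have weight one.

The leaves contribute $t^L(w/n)^{2/3}$ to $\mathcal R$. The gates contribute at most $t^{2L}n^{-1/(t+1)}$, which is no larger because $n\ge t^{3(t+1)L}$. Thus
$$\mathcal R\le2t^L(w/n)^{2/3}.$$

*The design.* Put $N=\lceil(12nw^2D^{2L}k^{-L})^{1/3}\rceil$ and $\mu_l=wD^l/N$. Then
$$\frac{w(Dk)^L}{96n}\le\mu_L^3\le\frac{w(Dk)^L}{12n}\le1. \tag{A.3}$$
All leaf covariates equal one variable $U$, which is uniform on $N$ points of $[-1,1]$ with spacing $2/N$. All gates in layer $l$ receive the controls $((-1)^{\omega_{l,i}})_{i\le t}$. Here $\omega_1,\dots,\omega_L$ are uniform on $\mathbb F_2^t$, and independent of each other and of $U$.

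*The gates.* For $c\in\mathcal C$ and $\omega\in\mathbb F_2^t$, a gate in layer $l$ maps
$$\big(\mu_{l-1}(-1)^{c},\ (-1)^{\omega}\big)\longmapsto\mu_l\,(-1)^{\langle c,\omega\rangle}.$$
Two distinct such inputs are at $\ell_1$ distance at least $\min\{2D\mu_{l-1},\,2\}=2\mu_l$. The map is therefore 1-Lipschitz for $\ell_1$. Its McShane extension, truncated to $[-1,1]$, belongs to $\mathcal H(1,2t)$.

*The hypotheses.* To each of the $N$ grid points $u$, assign an element $\theta(u)$ of the tensor code $\mathcal C^{\otimes L}$, which has dimension $k^L$. The leaf with index $\mathbf j\in\{1,\dots,t\}^L$ takes the value $(-1)^{\theta(u)_{\mathbf j}}/N$ at $u$. Its piecewise linear interpolation lies in $\mathcal H(1,1)$.

Every fiber of $\theta(u)$ along the first axis is a codeword, and contracting that axis with $\omega_1$ leaves an element of $\mathcal C^{\otimes(L-1)}$. By induction, every gate receives an input of the form above, and
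$$f_\theta=\mu_L\,(-1)^{\langle\theta(U),\ \omega_1\otimes\cdots\otimes\omega_L\rangle}.$$

Let $\mathcal G_u$ consist of the restrictions of these functions to the event $\{U=u\}$. A nonzero $L$-linear form over $\mathbb F_2$ is nonzero with probability at least $2^{-L}$. Hence $|\mathcal G_u|=2^{k^L}$, and the distances in $\mathcal G_u$ lie between $2^{1-L/2}\zeta$ and $2\zeta$, where $\zeta=\mu_L/\sqrt N$.

The choice of $N$ gives $8n\zeta^2\le\frac23k^L\le\log|\mathcal G_u|$. So Lemma A.1 applies with $c_0=2^{1-L/2}$, $\rho=\mu_L^2$ and $\Delta=0$. By (A.3), $Dk=t^2/32$ and $2\cdot32^{2/3}<21$,
$$\mathfrak M\ge\frac{2^{-L}\mu_L^2}8\ge c\,21^{-L}\,t^{4L/3}(w/n)^{2/3}\ge\frac c2\Big(\frac{t^{1/3}}{21}\Big)^L\mathcal R.\qquad∎$$

## References

Arora, S., Ge, R., Neyshabur, B. and Zhang, Y. (2018). Stronger generalization bounds for deep nets via a compression approach. *ICML*.

Barron, A. R. (1991). Complexity regularization with application to artificial neural networks. In *Nonparametric Functional Estimation and Related Topics*. Kluwer.

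Barron, A. R. and Klusowski, J. M. (2019). Complexity, statistical risk, and metric entropy of deep nets using total path variation. arXiv:1902.00800.

Bauer, B. and Kohler, M. (2019). On deep learning as a remedy for the curse of dimensionality in nonparametric regression. *Ann. Statist.* 47.

Bhattacharya, S., Fan, J. and Mukherjee, D. (2023). Deep neural networks for nonparametric interaction models with diverging dimension. arXiv:2302.05851.

Carl, B., Kyrezi, I. and Pajor, A. (1999). Metric entropy of convex hulls in Banach spaces. *J. London Math. Soc.* 60.

Daniely, A. and Granot, E. (2019). Generalization bounds for neural networks via approximate description length. *NeurIPS*.

E, W., Hutzenthaler, M., Jentzen, A. and Kruse, T. (2021). Multilevel Picard iterations for solving smooth semilinear parabolic heat equations. *Partial Differ. Equ. Appl.* 2.

Ferrere, B., Gamboa, F. and Loubes, J.-M. (2026). Minimax additive regression under unknown dependent designs. arXiv:2609.39212.

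Giles, M. B. (2008). Multilevel Monte Carlo path simulation. *Oper. Res.* 56.

Horowitz, J. L. and Mammen, E. (2007). Rate-optimal estimation for a general class of nonparametric regression models with unknown link functions. *Ann. Statist.* 35.

Kohler, M. and Langer, S. (2021). On the rate of convergence of fully connected deep neural network regression estimates. *Ann. Statist.* 49.

Kolmogorov, A. N. and Tikhomirov, V. M. (1959). ε-entropy and ε-capacity of sets in function spaces. *Uspekhi Mat. Nauk* 14.

Liang, T., Rakhlin, A. and Sridharan, K. (2015). Learning with square loss: localization through offset Rademacher complexity. *COLT*.

Liu, Z. et al. (2024). KAN: Kolmogorov–Arnold networks. arXiv:2404.19756.

MacWilliams, F. J. and Sloane, N. J. A. (1977). *The Theory of Error-Correcting Codes*. North-Holland.

Maurer, A. (2016). A chain rule for the expected suprema of Gaussian processes. *Theoret. Comput. Sci.* 650.

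Mourtada, J. (2023). Universal coding, intrinsic volumes, and metric complexity. arXiv:2303.07279.

Nagler, T. and Langer, S. (2026). Optimal neural network approximation of smooth compositional functions on sets with low intrinsic dimension. arXiv:2602.03539.

Pisier, G. (1981). Remarques sur un résultat non publié de B. Maurey. *Séminaire d'Analyse Fonctionnelle*.

Rhee, C.-H. and Glynn, P. W. (2015). Unbiased estimation with square root convergence for SDE models. *Oper. Res.* 63.

Sadhanala, V. and Tibshirani, R. J. (2019). Additive models with trend filtering. *Ann. Statist.* 47.

Schmidt-Hieber, J. (2020). Nonparametric regression using deep neural networks with ReLU activation function. *Ann. Statist.* 48.

Stone, C. J. (1982). Optimal global rates of convergence for nonparametric regression. *Ann. Statist.* 10.

Suzuki, T. (2012). PAC-Bayesian bound for Gaussian process regression and multiple kernel additive model. *COLT*.

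Tsybakov, A. B. (2009). *Introduction to Nonparametric Estimation*. Springer.

Vitale, R. A. (1996). The Wills functional and Gaussian processes. *Ann. Probab.* 24.
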